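\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation}{Notation}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\saw}[1]{(\!(#1)\!)}
\newcommand{\md}[1]{\ (\mathrm{mod}\ #1)}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}

\title{Casson invariants and the statistics of Brieskorn spheres}
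\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F20, 11K36, 57K31, 57R60, 53C25}

\begin{document}

\begin{abstract}
We prove that the Casson invariant of Seifert homology spheres is uniformly
distributed modulo every integer, so that half of these spheres have Rokhlin
invariant one. As a consequence, the Sasaki--Einstein Brieskorn $7$-spheres are
uniformly distributed among the $28$ oriented diffeomorphism types. In every
dimension $4l-1\geq 7$ we also find a family of Sasaki--Einstein spheres that is
uniformly distributed in the Kervaire--Milnor group $bP_{4l}$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\ba=(a_1,\ldots,a_n)$ be a vector of integers greater than $1$. Write
$L(\ba)$ for the link at the origin of the hypersurface
$z_1^{a_1}+\cdots+z_n^{a_n}=0$ and, for odd $n$, write $\sigma(\ba)$ for the
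signature of its Milnor fibre. If $a,b,c$ are pairwise coprime then
$\Sigma(a,b,c):=L(a,b,c)$ is a homology $3$-sphere. Its Casson invariant
$\lambda$ equals $\sigma(a,b,c)/8$ by a theorem of Fintushel and
Stern~\cite{FS}, and the parity of $\lambda$ is its Rokhlin invariant. The
simplest of our results reads as follows.

\begin{theorem}\label{t:casson}
Order the triples of pairwise coprime integers $a,b,c>1$ by their largest entry.
For all integers $m\geq 1$ and $j$, the proportion of triples with
\[
\lambda(\Sigma(a,b,c))\equiv j\md m
\]
tends to $1/m$. In particular, half of the spheres $\Sigma(a,b,c)$ have Rokhlin
invariant one.
\end{theorem}

The general form is Theorem~\ref{t:seifert}. It allows any number of exceptional
fibres, arbitrary ranges and congruence conditions for their orders, and it gives
the joint distribution of $\lambda$ and the Neumann--Siebenmann invariant.

If two exponents are fixed, $\lambda$ modulo $m$ is periodic in the third and need
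not be uniformly distributed. For example, $\Sigma(3,5,c)$ has Rokhlin invariant
one exactly when $c\equiv\pm2\md{15}$, which is a quarter of the admissible $c$.

Theorem~\ref{t:casson} is also a statement about lattice points. If $T(a,b,c)$
counts the solutions of $x/a+y/b+z/c<1$ in positive integers, then
\[
T(a,b,c)-\tfrac14(a-1)(b-1)(c-1)=2\lambda(\Sigma(a,b,c)).
\]
That the left side is even is a form of a classical congruence of Rademacher,
see~\cite[Ch.~3]{RG}. Theorem~\ref{t:seifert} shows that this congruence has no
refinement to a higher modulus, even on a residue class of $(a,b,c)$.

For $n=2l+1\geq5$ the same signatures distinguish exotic spheres. If $L(\ba)$ is a
homotopy sphere, its class in the cyclic group $bP_{4l}$ is $\sigma(\ba)/8$ times
a fixed generator~\cite{Br,KeM}. Boyer, Galicki and Koll\'ar~\cite{BGK} put
Sasaki--Einstein metrics on a large finite number of these links in each
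dimension. They left open how the metrics are distributed among the diffeomorphism
types in dimension $4l-1$, see~\cite[Prop.~44]{BGK}. In dimension $7$ a computer
count~\cite{BGKT} found $8610$ examples, between $226$ and $452$ of each type, and
this rough uniformity is pointed out in~\cite{BG}.

Liu, Sano and Tasin~\cite[Th.~1.4 and \S2.3]{LST} have since proved that, for
$n\geq4$, the link $L(\ba)$ has a Sasaki--Einstein metric with its standard Reeb
field if and only if
\begin{equation}\label{e:lst}
1<\sum_{i=1}^n\frac1{a_i}<1+\frac{n-1}{\max_i a_i}.
\end{equation}
We call such links \emph{Sasaki--Einstein}. They showed that every element of
$bP_{4l}$ is represented by infinitely many of them. In dimension $7$ we determine
the frequencies.

\begin{theorem}\label{t:seven}
Order the vectors $(a_1,\ldots,a_5)$ for which $L(\ba)$ is a Sasaki--Einstein
homotopy sphere by their largest entry. The proportion of them that give any one
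of the $28$ oriented diffeomorphism types tends to $1/28$.
\end{theorem}

In higher dimensions we treat a family with two parameters. Let $h_1=2$ and
$h_{i+1}=h_1\cdots h_i+1$ be Sylvester's sequence.

\begin{theorem}\label{t:all}
Let $l\geq2$ and $k=2l-1$. Consider the pairs of integers with $h_k\leq b\leq c<kb$
such that $b$, $c$ and $h_k-1$ are pairwise coprime, ordered by $c$. The links
\[
L(h_1,\ldots,h_{k-1},h_k-1,b,c)
\]
are Sasaki--Einstein homotopy spheres, and they are uniformly distributed in
$bP_{4l}$.
\end{theorem}

This comes from Theorem~\ref{t:two}, which also applies when the fixed exponents
are arbitrary pairwise coprime integers. We do not determine the distribution of
$\sigma(\ba)$ when four or more exponents grow at the same rate. Hence the analogue
of Theorem~\ref{t:seven} for all Sasaki--Einstein Brieskorn spheres of dimension
$4l-1\geq11$ remains open.

Let us describe the proof of Theorem~\ref{t:casson}. Apart from elementary terms,
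$-2\lambda$ is the sum of three Dedekind sums,
\[
s(bc,a)+s(ca,b)+s(ab,c).
\]
Each of them can be studied by automorphic methods. However, each depends on all
three variables, and the sum has period of order $ab$ in $c$, far longer than the
range of $c$. We therefore hold $N=abc$ fixed. The three sums then become functions
of $a$ alone, $b$ alone and $c$ alone. We move small prime factors between $a$ and
$b$, and independently between $a$ and $c$, in a way that barely changes the sizes
of the variables. Two applications of Cauchy--Schwarz remove the second and third
Dedekind sums and replace the first by a second difference. The resulting phase is
the boundary value of a root of a modular unit. This root is not modular for any
congruence subgroup, and that forces cancellation.

\subsection{Comparison with the literature}
The closest earlier results concern a single Dedekind sum. Vardi~\cite{Va} proved
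that $t\,s(y,a)$ is uniformly distributed modulo $1$ for every real $t\neq0$, see
also Myerson~\cite{My} and Bruggeman~\cite{Bru}. Proposition~\ref{p:farey} below
is a result of the same kind, and we prove it by passing from horocycles to
fractions as Marklof does in~\cite{Mk}. The use of denominators of
$q$-expansions to detect roots of modular units goes back to Kubert and
Lang~\cite[Ch.~4]{KL}.

Our treatment of several coupled sums draws on two known ideas. Removing unknown
weights by small prime factors and Cauchy--Schwarz is the principle behind the
Daboussi--K\'atai criterion~\cite{Ka}. Finding divisors of nearly equal size by
comparing their number with their logarithmic range is an idea of Erd\H{o}s,
developed by Maier and Tenenbaum~\cite{MT}.

On the topological side, Lubotzky, Maher and Wu~\cite{LMW} studied the Casson
invariant of random Heegaard splittings, where it is governed by a random walk.
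March\'e~\cite{Ma} proved equidistribution results for the Chern--Simons
invariants of Brieskorn spheres. We know of no earlier determination of the
distribution of the Casson or the Rokhlin invariant over all Brieskorn spheres.

\subsection{Organization of the material}
In \S\ref{s:ded} we prove two identities for Dedekind sums. In \S\ref{s:main} we
state the general theorems and the corresponding estimates for exponential sums.
The automorphic input is in \S\ref{s:units}, and the estimates are proved in
\S\ref{s:exp}. All the distribution statements are deduced in \S\ref{s:dist}.

\begin{notation}
We write $e(t)=\exp(2\pi i t)$ and $q^t=e(t\tau)$ for $\tau$ in the upper half
plane. We put $B_2(t)=t^2-t+1/6$, and $\saw t=\{t\}-1/2$ for $t\notin\Z$, while
$\saw t=0$ for $t\in\Z$. The number of distinct prime factors of $a$ is
$\omega(a)$, and $\Gamma(L)$ is the principal congruence subgroup of $\SL_2(\Z)$ of
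level $L$. A \emph{region} is a bounded Jordan measurable set of positive volume.
\end{notation}

\section{Dedekind sums and lattice points}\label{s:ded}

Let $u,v\in\Q$ and let $x=y/a$ be a reduced fraction with $a>0$. Define
\[
s_{u,v}(x):=\sum_{k\bmod a}\saw{(k+u)/a}\,\saw{(k+u)x+v},
\qquad
\psi_{u,v}(x):=\tfrac12B_2(\{u\})\,x-s_{u,v}(x).
\]
Both depend only on $\pm(u,v)$ modulo $\Z^2$. The classical Dedekind sum $s(y,a)$
is $s(x):=s_{0,0}(x)$, and we put $\psi(x):=\psi_{0,0}(x)=x/12-s(x)$.

These sums are boundary values of the holomorphic functions
\[
\ell_{u,v}(\tau):=\pi iB_2(\{u\})\,\tau
+\sum_{\pm}\ \sum_{\substack{t>0\\ t\in\pm u+\Z}}\log\big(1-e(\pm v)q^t\big).
\]
For $\ell:=\ell_{0,0}$ we have $\exp\ell=\eta^2$, where $\eta$ is Dedekind's
function. For $(u,v)\notin\Z^2$ the function $\exp\ell_{u,v}$ is a constant multiple
of a Siegel function, so a power of it is a modular function for some
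$\Gamma(L)$, see~\cite[Ch.~2, \S1]{KL}. The next lemma is classical, and we prove it
to fix the normalization.

\begin{lemma}\label{l:limit}
For $x\in\Q$ we have $\Im\ell_{u,v}(x+i\epsilon)\to2\pi\psi_{u,v}(x)$ as
$\epsilon\to0^+$.
\end{lemma}
\begin{proof}
For $k$ modulo $a$ put $\beta=\{(k+u)/a\}$, $\theta=(k+u)x+v$ and
$f(z)=\Im\log(1-e(\theta)\exp(-z))$. Collect the terms with $t\in a(\beta+\Z)$ for
the upper sign and those with $t\in a(-\beta+\Z)$ for the lower sign. Their
imaginary parts add up to $0$ if $\beta=0$ or $\theta\in\Z$. Otherwise, with
$\delta=2\pi a\epsilon$, they add up to
\[
\sum_{j\geq0}\big(f(\delta(j+\beta))-f(\delta(j+1-\beta))\big).
\]
Here $f$ is smooth on $[0,\infty)$ and decays exponentially along with its
derivatives. So the sum tends to $(2\beta-1)\int_0^\infty f'=-2\saw\beta f(0)$.
Since $f(0)=\pi\saw\theta$, summing over $k$ gives $-2\pi s_{u,v}(x)$.
\end{proof}

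\begin{lemma}\label{l:triangle}
Let $b,c$ be coprime positive integers, and let $r\in(0,1)$ be a rational number
whose denominator is coprime to $bc$. The number $t(r)$ of pairs of positive
integers with $y/b+z/c<r$ equals
\[
\psi_{0,rb}(b/c)-\psi_{rc,0}(b/c)
+\tfrac12\big(r^2bc-rb-\lfloor rc\rfloor+\saw{rb}\big)-r\saw{rbc}.
\]
\end{lemma}
\begin{proof}
Neither $rc$ nor any of the numbers $\theta_z=b(z/c-r)$ is an integer. Hence
\[
t(r)=\sum_{1\leq z<rc}\lfloor-\theta_z\rfloor
=-\sum_{1\leq z<rc}\theta_z-\frac{\lfloor rc\rfloor}2+\sum_{1\leq z<rc}\saw{\theta_z}.
\]
Summing an arithmetic progression gives
\[
-\sum_{1\leq z<rc}\theta_z=\frac{r^2bc-rb}2-\frac b{2c}\Big(B_2(\{rc\})-\frac16\Big).
\]
The expression $\saw{z/c-r}-\saw{z/c}+r$ equals $1/2$ for $z=0$, equals $1$ for
$0<z<rc$, and vanishes for $rc<z<c$. Also
$\sum_{z\bmod c}\saw{\theta_z}=-\saw{rbc}$. Therefore
\[
\sum_{1\leq z<rc}\saw{\theta_z}
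=s_{-rc,0}(b/c)-s_{0,-rb}(b/c)-r\saw{rbc}+\tfrac12\saw{rb},
\]
and the lemma follows.
\end{proof}

\section{Main theorems on Seifert spheres and Brieskorn links}\label{s:main}

Let $n\geq3$. For pairwise coprime positive integers $a_1,\ldots,a_n$ let
$\Sigma(\ba)$ be the Seifert homology sphere with fibres of these orders, oriented
as the link of a singularity. Let $\lambda(\ba)$ be its Casson invariant and
$\bar\mu(\ba)$ its Neumann--Siebenmann invariant~\cite{Ne}, normalized so that both
are $-1$ for $\Sigma(2,3,5)$. Both reduce modulo $2$ to the Rokhlin invariant, so
\[
\lambda'(\ba):=\tfrac12\big(\lambda(\ba)+\bar\mu(\ba)\big)
\]
is an integer.

For $\bX=(X_1,\ldots,X_n)$ put $|\bX|=X_1\cdots X_n$. We write $\bX\to\infty$ when
$\min_iX_i\to\infty$, with no condition on the relative sizes. Let $\cA(\bX)$ be the
set of pairwise coprime $\ba$ with $1\leq a_i\leq X_i$. For a class $\br$ modulo
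$M$ let $\cA(\bX,\br)$ be the subset where $\ba\equiv\br\md M$. We call $\br$
\emph{admissible} if no prime factor of $M$ divides two of its entries.

\begin{theorem}\label{t:seifert}
Fix $n\geq3$, positive integers $m,M$, an admissible class $\br$ modulo $M$ and
integers $j,j'$. Then
\[
\lim_{\bX\to\infty}
\frac{\#\{\ba\in\cA(\bX,\br):\ \lambda(\ba)\equiv j,\ \lambda'(\ba)\equiv j'\md m\}}
{\#\cA(\bX,\br)}=\frac1{m^2}.
\]
\end{theorem}

For the second theorem fix an odd $k\geq1$ and integers $a_1,\ldots,a_k>1$, not
necessarily coprime, with product $A$. For $r\in A^{-1}\Z\cap(0,1)$ define
\[
\nu(r):=\sum_{\substack{0<x_i<a_i\\ \{x_1/a_1+\cdots+x_k/a_k\}=r}}
(-1)^{\lfloor x_1/a_1+\cdots+x_k/a_k\rfloor}.
\]
As $k$ is odd, the substitution $x_i\mapsto a_i-x_i$ gives $\nu(1-r)=\nu(r)$.

\begin{definition}
The vector $(a_1,\ldots,a_k)$ is \emph{primitive} if the integers $\nu(r)$ have
greatest common divisor $1$.
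\end{definition}

Pairwise coprime vectors are primitive, because the fractional parts above are then
non-zero and distinct.

\begin{theorem}\label{t:two}
Let $(a_1,\ldots,a_k)$ be primitive, let $m\geq1$, and let
$\Omega\subset(0,\infty)^2$ be a region. Let $(b,c)$ run over the integer points of
$X\Omega$ for which $b,c,A$ are pairwise coprime. As $X\to\infty$, the integers
$\sigma(a_1,\ldots,a_k,b,c)/8$ become uniformly distributed modulo $m$.
\end{theorem}

These links are homology spheres, since two of the exponents are coprime to all the
others~\cite{Br}. This is why $8$ divides $\sigma$.

\subsection{The invariants as sums of boundary values}
Let $\ba$ be pairwise coprime, and put $N=a_1\cdots a_n$ and $x_i=N/a_i^2$. By
\cite{FMS,NW},
\[
\lambda(\ba)=-\frac18+\frac1{24N}-\frac{(n-2)N}{24}+\frac12\sum_{i=1}^n\psi(x_i).
\]
Ruberman and Saveliev~\cite[Th.~1.1, \S2 and \S5]{RS} give
\[
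\bar\mu(\ba)=-\frac18+\frac{\mathbf 1_{2\nmid N}}{8N}
+\frac12\sum_{i=1}^n\Big(s(x_i)-2s\Big(\frac{x_i+1}2\Big)\Big),
\]
where we used their identity $s_{1/2,1/2}(x)=s((x+1)/2)-s(x)$. An entry $a_i=1$
does not affect either formula. Adding the two, we see that
$\lambda'(\ba)-\frac12\sum_i\psi((x_i+1)/2)$ depends only on $N$ and $n$. Hence for
real $\alpha,\beta$ we have
\begin{equation}\label{e:product}
e\big(\alpha\lambda(\ba)+\beta\lambda'(\ba)\big)=C(N)\prod_{i=1}^n\Psi(N/a_i^2),
\qquad
\Psi(x):=e\Big(\frac\alpha2\psi(x)+\frac\beta2\psi\Big(\frac{x+1}2\Big)\Big),
\end{equation}
where $|C(N)|=1$.

Now take the setting of Theorem~\ref{t:two}. Brieskorn's formula~\cite[Satz~3]{Br}
expresses the signature as the sum of $(-1)^{\lfloor\sum x_i/a_i+y/b+z/c\rfloor}$
over $0<x_i<a_i$, $0<y<b$ and $0<z<c$. By the symmetry $(y,z)\mapsto(b-y,c-z)$,
the sum $\sum_{y,z}(-1)^{\lfloor r+y/b+z/c\rfloor}$ vanishes for $r=0$, and it equals
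$2t(r)+2t(1-r)-(b-1)(c-1)$ for $r\in A^{-1}\Z\cap(0,1)$. So
\[
\sigma(a_1,\ldots,a_k,b,c)=\sum_r\nu(r)\big(4t(r)-(b-1)(c-1)\big).
\]
Lemma~\ref{l:triangle} turns this into
\begin{equation}\label{e:sig}
\frac{\sigma(a_1,\ldots,a_k,b,c)}8
=\frac12\sum_r\nu(r)\big(\psi_{0,rb}(b/c)-\psi_{rc,0}(b/c)\big)+C'(b,c),
\end{equation}
where the class of $C'(b,c)$ in $\Q/m\Z$ depends only on $(b,c)$ modulo $8mA^2$.

\subsection{Reduction to exponential sums}
We shall deduce the two theorems from the following estimates.

\begin{theorem}\label{t:exp1}
Let $\alpha,\beta\in[0,1)$ be rational and not both zero. For fixed $n\geq3$, $M$
and $\br$ we have, as $\bX\to\infty$,
\[
\sum_{\ba\in\cA(\bX,\br)}e\big(\alpha\lambda(\ba)+\beta\lambda'(\ba)\big)=o(|\bX|).
\]
\end{theorem}

\begin{theorem}\label{t:exp2}
In the setting of Theorem~\ref{t:two}, for every integer $j$ not divisible by $m$,
\[
\sum_{(b,c)}e\Big(\frac{j\,\sigma(a_1,\ldots,a_k,b,c)}{8m}\Big)=o(X^2).
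\]
\end{theorem}

\section{Roots of modular units}\label{s:units}

\begin{definition}
Let $\cU$ be the $\Q$-vector space of holomorphic functions $G$ on the upper half
plane such that, for some positive integers $w$ and $L$, the function $\exp(wG)$ is
invariant under $\Gamma(L)$ and meromorphic at the cusps. We call $G\in\cU$
\emph{non-congruence} if $\exp G$ is not invariant under any $\Gamma(L)$. For
$x\in\Q$ put
\[
E_G(x):=\lim_{\epsilon\to0^+}\exp\big(i\Im G(x+i\epsilon)\big).
\]
\end{definition}

The limit exists by~\eqref{e:coset} below. The space $\cU$ contains $\ell_{u,v}$ for
$(u,v)\notin\Z^2$. It also contains $\ell(t\tau+t')-\ell(\tau)$ for rational $t>0$
and $t'$, because $\Delta=\eta^{24}$ is a modular form of level one.

\begin{lemma}\label{l:noncong}
Let $G\in\cU$. Suppose that $\exp G$ is a constant multiple of $q^\kappa H$, where
$\kappa\in\Q$ and $H$ is a power series in a root of $q$, with constant term $1$ and
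coefficients in a number field $K$. Suppose that some power $H^w$, $w\geq1$, has
integral coefficients, but $H$ does not. Then $G$ is non-congruence.
\end{lemma}
\begin{proof}
Otherwise $\Delta^jq^\kappa H$ is a cusp form for some $\Gamma(L)$ when $j$ is large.
The space of such cusp forms has a basis with Fourier coefficients in $\Z$,
by~\cite[Th.~3.52]{Sh}. So the coefficients of $H$ have bounded denominators. For a
prime $\mathfrak p$ of $K$, the least $\mathfrak p$-adic valuation of a coefficient is
additive on products of such series, by Gauss's lemma. It is $0$ for $H^w$, hence
also for $H$. As $\mathfrak p$ is arbitrary, this is a contradiction.
\end{proof}

\subsection{Cancellation over fractions}

\begin{proposition}\label{p:farey}
Let $G\in\cU$ be non-congruence. Then $E_G$ has a positive integer period. For every
region $\Omega\subset(0,\infty)^2$ and every class $(y_0,a_0)$ modulo $M$ we have, as
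$Q\to\infty$,
\[
\sum_{\substack{(y,a)\in Q\Omega,\ \gcd(y,a)=1\\ (y,a)\equiv(y_0,a_0)\md M}}
E_G(y/a)=o(Q^2).
\]
\end{proposition}
\begin{proof}
Choose $w$ and $L$ as in the definition, with $M\mid L$. For $\delta\in\Gamma(L)$ the
function $\exp(G(\delta\tau)-G(\tau))$ is a constant $w$-th root of unity
$\chi(\delta)$. This defines a character of $\Gamma(L)$, which is non-trivial by
assumption. Let $\Gamma$ be its kernel. It contains the translation by $wL$, so $wL$
is a period of $E_G$.

Let $\xi\in\SL_2(\Z)$. Since $\exp(wG)$ is meromorphic at the cusp $\xi\infty$, there
are $\kappa_\xi\in\Q$ and a constant $c_\xi$ with
$G(\xi\tau)=2\pi i\kappa_\xi\tau+c_\xi+o(1)$ as $\Im\tau\to\infty$. Suppose that
\[
\gamma=\begin{pmatrix}y&*\\a&d\end{pmatrix}\in\Gamma(L)\xi,\qquad a>0.
\]
Then $\gamma$ maps $-d/a+i/(a^2\epsilon)$ to $y/a+i\epsilon$, and therefore
\begin{equation}\label{e:coset}
E_G(y/a)=\chi(\gamma\xi^{-1})\,e(-\kappa_\xi d/a)\exp(i\Im c_\xi).
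\end{equation}
Each pair $(y,a)$ in our sum is the first column of exactly one $\gamma$ with
$0\leq d<a$, and the congruence condition depends only on the coset
$\Gamma(L)\gamma$.

We claim that for each coset $\Gamma\gamma_0$ in $\SL_2(\Z)$, the measure that puts
mass $Q^{-2}$ at
\[
(y/a,\ a/Q,\ d/a),\qquad \gamma\in\Gamma\gamma_0,\ a>0,
\]
converges vaguely on $\R\times(0,\infty)\times\R$ to an absolutely continuous measure
that is independent of $\gamma_0$. This suffices. Indeed, the pairs with
$a\leq\epsilon Q$ contribute $O(\epsilon Q^2)$. For the others we
apply~\eqref{e:coset} on each coset of $\Gamma$ inside a given $\Gamma(L)\xi$. The
limits differ only in the factor $\chi(\gamma_0\xi^{-1})$, and these factors sum to
zero.

To prove the claim we use the equidistribution of expanding horocycle
arcs~\cite[Prop.~2.2.1]{KlM}. It states that for continuous compactly supported
functions $f$ on $\Gamma\backslash\SL_2(\R)$ and $V$ on $\R$,
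\begin{equation}\label{e:horo}
\lim_{Q\to\infty}\int_\R V(x)f(g_{x,Q})\,dx=\int_\R V\cdot\int f,
\qquad g_{x,Q}:=\begin{pmatrix}1/Q&xQ\\0&Q\end{pmatrix},
\end{equation}
the last integral being taken against the invariant probability measure. Take
continuous compactly supported $W$ on $(0,\infty)\times\R$ and $U$ on $\R$, with
$\int U=1$. Put
\[
F(g)=W(-g_{21},-g_{11}/g_{21})\,U(g_{22}/g_{21}),\qquad
f(g)=\sum_{\gamma\in\Gamma\gamma_0}F(\gamma^{-1}g),
\]
where $F(g)=0$ if $g_{21}\geq0$. The three arguments of $W$ and $U$ are smooth
coordinates on the set $g_{21}<0$, so $F$ has compact support. By unfolding,
$\int f$ is the integral of $F$ against a fixed Haar measure on $\SL_2(\R)$, which
does not involve $\gamma_0$. On the other hand
\[
F(\gamma^{-1}g_{x,Q})=W(a/Q,d/a)\,U\big(Q^2(x-y/a)\big).
\]
Only $O(Q^2)$ matrices $\gamma$ contribute to the integral on the left
of~\eqref{e:horo}, which therefore equals
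$Q^{-2}\sum_\gamma V(y/a)W(a/Q,d/a)+o(1)$. The claim follows.
\end{proof}

\subsection{Numerators that are products}

\begin{proposition}\label{p:products}
Let $G\in\cU$ be non-congruence, and fix $n\geq3$, $M$ and $\br$. If $\bX\to\infty$
with $X_1=\min_iX_i$, then
\[
\sum_{\ba\in\cA(\bX,\br)}E_G\Big(\frac{a_2\cdots a_n}{a_1}\Big)=o(|\bX|).
\]
\end{proposition}
\begin{proof}
Fix a large $Z$. Splitting into subclasses, we may assume that $M$ is divisible by a
period of $E_G$ and by every prime up to $Z$, and that $\br$ is admissible. We have
\begin{equation}\label{e:tail}
\#\{\ba:\ 1\leq a_i\leq X_i,\ \text{some prime $p>Z$ divides two entries}\}
\ll_n|\bX|/Z.
\end{equation}
At this total cost over all subclasses, we replace pairwise coprimality by the
condition $\gcd(a_1,a_2\cdots a_n)=1$. It then suffices to bound the sum over one
class by $(O_n(1/Z)+o(1))|\bX|/M^n$.

Fix $a=a_1\equiv r_1\md M$. Let $J$ be the kernel of
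$(\Z/Ma\Z)^\times\to(\Z/M\Z)^\times$, so that
\[
\#J=a\rho(a),\qquad \rho(a):=\prod_{p\mid a,\ p\nmid M}(1-1/p).
\]
For $i\geq2$ let $R_i$ be the set of classes $t$ modulo $Ma$ with
$t\equiv r_i\md M$ and $\gcd(t,a)=1$. Define $R$ in the same way with
$r_2\cdots r_n$ in place of $r_i$. Let $a^*$ be the largest divisor of $Ma$ composed
of primes dividing $a$. By the Chinese remainder theorem and admissibility,
reduction modulo $a^*$ embeds $J$ in $(\Z/a^*\Z)^\times$ and identifies each of
$R,R_2,\ldots,R_n$ with a coset of $J$.

Extend each character of $J$ to a Dirichlet character $\chi$ modulo $a^*$, the
trivial one to the principal character $\chi_0$. Then
\[
E_G(t/a)=\sum_\chi c_\chi\chi(t)\quad(t\in R),\qquad\sum_\chi|c_\chi|^2=1.
\]
The sum over $a_2,\ldots,a_n$ equals $\sum_\chi c_\chi S_2(\chi)\cdots S_n(\chi)$,
where $S_i(\chi)$ is the sum of $\chi(t)$ over $1\leq t\leq X_i$ with
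$t\equiv r_i\md M$.

Let $\chi\neq\chi_0$. In $S_2(\chi)$ we take out the factor $g=\gcd(r_2,M)$ from $t$
and detect the remaining congruence by characters modulo $M/g$. These are trivial on
$J$, so their products with $\chi$ are non-principal. The P\'olya--Vinogradov
inequality gives $S_2(\chi)\ll_M\sqrt a\log 2a$. By orthogonality and $a\leq X_3$,
\[
\sum_\chi|S_3(\chi)|^2\leq(\#J)^2\Big(\frac{X_3}{Ma}+1\Big)^2\leq4X_3^2.
\]
By Cauchy--Schwarz the characters $\chi\neq\chi_0$ contribute
$O_M(X_3\cdots X_n\sqrt a\log2a)$. This is $o(X_2\cdots X_n)$ because $a\leq X_2$.

For the principal character we have $S_i(\chi_0)=X_i\rho(a)/M+O(2^{\omega(a)})$. So
the sum over the class $\br$ equals
\[
\frac{X_2\cdots X_n}{M^{n-1}}
\sum_{\substack{a\leq X_1\\a\equiv r_1\md M}}\frac{\rho(a)^{n-2}}a
\sum_{\substack{0<y\leq Ma,\ \gcd(y,a)=1\\ y\equiv r_2\cdots r_n\md M}}E_G(y/a)
+o(|\bX|).
\]
The inner sum has at most $a$ terms, and $1-\rho(a)\leq\sum_{p\mid a,\,p\nmid M}1/p$.
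Hence replacing $\rho(a)$ by $1$ changes the double sum by
$(O_n(1/Z)+o(1))X_1/M$. After this replacement the double sum is $o(X_1)$, by
Proposition~\ref{p:farey} and partial summation.
\end{proof}

\section{Main theorems on exponential sums}\label{s:exp}

We prove Theorem~\ref{t:exp1} in \S\S\ref{s:close}--\ref{s:off} and
Theorem~\ref{t:exp2} in \S\ref{s:two}. For the first proof we may assume by symmetry
that $X_1=\min_iX_i$, and we fix $\delta\in(0,1)$.

\subsection{Divisors of nearly equal size}\label{s:close}
The Chinese remainder theorem and~\eqref{e:tail} show that
$\#\cA(\bX,\br)/|\bX|$ has a positive limit for each admissible $\br$, and that this
limit is the same for all admissible classes to a given modulus. In particular, for
$\ba$ chosen uniformly from $\cA(\bX)$, the residues modulo $p^2$ for finitely many
primes $p$ are independent in the limit. For each $i$, the probability that
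$p\,\|\,a_i$ tends to
\begin{equation}\label{e:prob}
\frac{p-1}{p(p+n-1)}=\frac1p+O\Big(\frac1{p^2}\Big).
\end{equation}

Let $\cP_2$ and $\cP_3$ be disjoint finite sets of primes not dividing $M$. For
$j\in\{2,3\}$ and pairwise coprime $\ba$, put
\[
U_j:=\prod_{p\in\cP_j,\ p\,\|\,a_1a_j}p,\qquad d_j:=\gcd(U_j,a_1).
\]
Call two divisors $d,d'$ of $U_j$ \emph{equivalent} if $d\equiv d'\md M$ and
$\lfloor\delta^{-1}\log d\rfloor=\lfloor\delta^{-1}\log d'\rfloor$. Let $D_j$ be the
equivalence class of $d_j$.

\begin{lemma}\label{l:close}
The sets $\cP_2,\cP_3$ can be chosen so that, for $j=2,3$, the mean of $1/\#D_j$ over
$\cA(\bX)$ tends to a limit that is at most $\delta$.
\end{lemma}
\begin{proof}
It suffices to show that for fixed $P>M$ the limit tends to $0$ when $\cP_j$ consists
of the primes in $(P,Y]$ and $Y\to\infty$. We work in the limiting probability
space. Since~\eqref{e:prob} does not depend on $i$, the divisor $d_j$ is uniformly
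distributed among the divisors of $U_j$ once $U_j$ is given. The conditional mean of
$1/\#D_j$ is thus the number of equivalence classes divided by $2^{\omega(U_j)}$.
This is at most
\[
\min\big\{1,\ M(1+\delta^{-1}\log U_j)\,2^{-\omega(U_j)}\big\}.
\]
By~\eqref{e:prob}, $\omega(U_j)$ has mean $2\log\log Y+O(1)$ and variance
$O(\log\log Y)$, while $\log U_j$ has mean $O(\log Y)$. So with probability tending to
$1$ we have $\omega(U_j)\geq1.9\log\log Y$ and $\log U_j\leq(\log Y)^{1.1}$. The lemma
follows because $1.9\log2>1.1$.
\end{proof}

We fix such sets from now on.

\subsection{Exchange trick}
The \emph{packet} of $\ba$ is the set of vectors
\begin{equation}\label{e:packet}
\Big(a_1\frac{d_2'd_3'}{d_2d_3},\ a_2\frac{d_2}{d_2'},\ a_3\frac{d_3}{d_3'},\
a_4,\ldots,a_n\Big),\qquad(d_2',d_3')\in D_2\times D_3.
\end{equation}
They arise from $\ba$ by redistributing the primes of $U_j$ between the first and the
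$j$-th entry. Each of them is pairwise coprime, and has the same product $N$, the same
class modulo $M$ and the same $U_j,D_j$ as $\ba$. Its own divisors $d_2,d_3$ are
$d_2',d_3'$. Hence the packets partition the pairwise coprime vectors.

Let $\cA^*$ be the union of the packets contained in $\cA(\bX)$. Within a packet each
entry varies by a factor at most $\exp(2\delta)$. For large $\bX$ this gives
\begin{equation}\label{e:boundary}
\#(\cA(\bX)\setminus\cA^*)\ll\delta|\bX|.
\end{equation}

Parametrize a packet by $(d_2,d_3)\in D_2\times D_3$. As $N$ is constant on it,
\eqref{e:product} takes the form
\[
e(\alpha\lambda+\beta\lambda')=K(d_2,d_3)\,f(d_2)\,g(d_3),
\]
where $K(d_2,d_3)=\Psi(N/a_1^2)$ and $|f|=|g|=1$. Write $\mathbb E$ for a mean over
$D_2$ or $D_3$. Applying Cauchy--Schwarz once in each variable, we obtain
\begin{equation}\label{e:cs}
\Big|\mathop{\mathbb E}_{d_2,d_3}K(d_2,d_3)f(d_2)g(d_3)\Big|^4
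\leq\mathop{\mathbb E}_{d_2,d_3,d_2',d_3'}
K(d_2,d_3)\overline{K(d_2',d_3)}\,\overline{K(d_2,d_3')}K(d_2',d_3').
\end{equation}
For positive rationals $u,v$ put
\[
\Phi_{u,v}(x):=\Psi(x)\overline{\Psi(ux)}\,\overline{\Psi(vx)}\,\Psi(uvx).
\]
By~\eqref{e:packet}, the right side of~\eqref{e:cs} is the mean over the packet of
\[
B(\ba):=\mathop{\mathbb E}_{d_2',d_3'}
\Phi_{(d_2/d_2')^2,\,(d_3/d_3')^2}\Big(\frac{a_2\cdots a_n}{a_1}\Big).
\]
In particular the sum of $B$ over any packet is non-negative.

Let $S$ be the sum in Theorem~\ref{t:exp1}. We restrict it to $\cA^*$
using~\eqref{e:boundary}, apply H\"older's inequality over the packets, and then drop
the condition modulo $M$ by non-negativity. Since $|B|\leq1$, a second use
of~\eqref{e:boundary} yields
\begin{equation}\label{e:holder}
\frac{|S|}{|\bX|}\ll\delta+\Big(\frac1{|\bX|}\sum_{\ba\in\cA^*}B(\ba)\Big)^{1/4}
\ll\delta^{1/4}+\Big|\frac1{|\bX|}\sum_{\ba\in\cA(\bX)}B(\ba)\Big|^{1/4}.
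\end{equation}
The implied constants do not depend on $\delta$.

\subsection{The off-diagonal terms}\label{s:off}

\begin{lemma}\label{l:second}
If $u\neq1$ and $v\neq1$, then $\Phi_{u,v}=E_G$ for a non-congruence $G\in\cU$.
\end{lemma}
\begin{proof}
Put
\[
G_0(\tau)=\frac\alpha2\ell(\tau)+\frac\beta2\ell\Big(\frac{\tau+1}2\Big),\qquad
G(\tau)=G_0(\tau)-G_0(u\tau)-G_0(v\tau)+G_0(uv\tau).
\]
The coefficients of the functions $\ell(t\tau+t')$ in $G$ are rational and sum to
zero, so $G\in\cU$. Lemma~\ref{l:limit} gives $E_G=\Phi_{u,v}$. Up to a constant and a
power of $q$,
\[
\exp G_0=\prod_{j\geq1}(1-q^j)^\alpha\big(1-(-1)^jq^{j/2}\big)^\beta.
\]
Thus the series $H$ attached to $G$ in Lemma~\ref{l:noncong} has rational
coefficients, and a power of $H$ has integral coefficients.

As $u\neq1$ and $v\neq1$, the least of the four numbers $1,u,v,uv$ occurs only once in
this list. Call it $t$. If $\beta\neq0$, the coefficient of $q^{t/2}$ in $H$ is
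$\pm\beta$. If $\beta=0$, the coefficient of $q^t$ is $\pm\alpha$. In both cases it is
not an integer, and Lemma~\ref{l:noncong} applies.
\end{proof}

The terms of $B(\ba)$ with $d_2'=d_2$ or $d_3'=d_3$ have total modulus at most
$1/\#D_2+1/\#D_3$. By Lemma~\ref{l:close} they contribute at most
$(2\delta+o(1))|\bX|$ to $\sum_{\ba\in\cA(\bX)}B(\ba)$.

To treat the other terms, split $\cA(\bX)$ into classes modulo
$\prod_{p\in\cP_2\cup\cP_3}p^2$. On each class $d_j$ and $D_j$ are constant. The
remaining terms therefore form a fixed finite linear combination of sums of
$\Phi_{u,v}(a_2\cdots a_n/a_1)$ over residue classes, with $u\neq1$ and $v\neq1$. Each
of these sums is $o(|\bX|)$ by Lemma~\ref{l:second} and
Proposition~\ref{p:products}.

Now~\eqref{e:holder} gives $\limsup|S|/|\bX|\ll\delta^{1/4}$. Letting $\delta\to0$
proves Theorem~\ref{t:exp1}.\qed

\subsection{Two growing exponents}\label{s:two}
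Fix a class $(b_0,c_0)$ modulo $8mA^2$ with $\gcd(b_0c_0,A)=1$. By~\eqref{e:sig} and
Lemma~\ref{l:limit}, on this class the summand in Theorem~\ref{t:exp2} is a constant
multiple of $E_G(b/c)$, where
\[
G=\frac j{2m}\sum_r\nu(r)\big(\ell_{0,rb_0}-\ell_{rc_0,0}\big)\in\cU.
\]
The corresponding series $H$ has coefficients in $\Q(e(1/A))$, and those of $H^{2m}$
are integral. The functions $\ell_{0,rb_0}$ do not affect the terms of $H$ of degree
less than $1$. Using $\nu(1-r)=\nu(r)$, we find that these terms agree with those of
\[
\prod_r\big(1-q^{\{rc_0\}}\big)^{-j\nu(r)/m}.
\]
The numbers $\{rc_0\}$ are distinct and lie in $(0,1)$. By primitivity and $m\nmid j$,
some exponent $j\nu(r)/m$ is not an integer. Among such $r$ choose the one with
$\{rc_0\}$ least. The coefficient of $q^{\{rc_0\}}$ in $H$ then lies in
$j\nu(r)/m+\Z$, so $G$ is non-congruence by Lemma~\ref{l:noncong}.
Proposition~\ref{p:farey} bounds the sum over the class by $o(X^2)$, which proves
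Theorem~\ref{t:exp2}.\qed

\section{From the exponential sums to the distribution}\label{s:dist}

We saw in \S\ref{s:close} that $\#\cA(\bX,\br)\gg|\bX|$ for admissible $\br$. By the
same sieve argument, the number of pairs in Theorem~\ref{t:two} is $\gg X^2$.
Theorems~\ref{t:seifert} and~\ref{t:two} therefore follow from
Theorems~\ref{t:exp1} and~\ref{t:exp2} by orthogonality of the characters of
$(\Z/m\Z)^2$ and $\Z/m\Z$. Theorem~\ref{t:casson} follows from the case $n=3$, $M=1$,
$X_1=X_2=X_3$, since the triples with an entry $1$ have density zero.

By inclusion--exclusion, Theorem~\ref{t:exp1} holds for dilates of any box in
$(0,\infty)^n$ with sides parallel to the axes. Approximating by finite unions of
boxes, we see that Theorem~\ref{t:seifert} also holds for $\ba\in X\Omega$ as
$X\to\infty$, where $\Omega\subset(0,\infty)^n$ is any region.

\begin{proof}[Proof of Theorem~\ref{t:seven}]
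We count the vectors with $a_1\leq\cdots\leq a_5\leq X$. Suppose that~\eqref{e:lst}
holds and $(a_1,a_2)\neq(2,2)$. Then $1/a_1+1/a_2\leq5/6$, so $3/a_3>1/6$ and
$a_3<18$. There are $O(X^2)$ such vectors.

The other vectors are $(2,2,a,b,c)$, and for them~\eqref{e:lst} says that
$1/a+1/b<3/c$. Adding two squares does not change the characteristic polynomial of the
monodromy. By Milnor's criterion~\cite[\S8]{Mi}, $L(2,2,a,b,c)$ is therefore a
homotopy sphere exactly when $L(a,b,c)$ is a homology sphere, that is, when $a,b,c$ are
pairwise coprime. So we are counting the pairwise coprime triples of integers greater
than $1$ in $X\Omega$, where
\[
\Omega=\{0<x\leq y\leq z\leq1:\ 1/x+1/y<3/z\}.
\]
There are $\gg X^3$ of them. Their entries are distinct, so counting all orderings of
the exponents would not change the limiting proportions.

Two additional squares increase the sum $\sum x_i/a_i$ in Brieskorn's formula by $1$.
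Hence $\sigma(2,2,a,b,c)/8=-\lambda(\Sigma(a,b,c))$. The theorem now follows from
Theorem~\ref{t:seifert} for the region $\Omega$ and $m=28$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:all}]
Put $h=h_k-1=h_1\cdots h_{k-1}$. By induction $\sum_{i<k}1/h_i=1-1/h$. So the
reciprocals of the fixed exponents sum to $1$, and~\eqref{e:lst} reduces to $c<kb$.
The exponents $b$ and $c$ are coprime to all the others, so the link is a homotopy
sphere by~\cite[Satz~1]{Br}. By Theorem~\ref{t:two} with $m=\#bP_{4l}$, it remains to
check that $(h_1,\ldots,h_{k-1},h)$ is primitive.

Consider the numbers $w=\sum_{i<k}x_i/h_i$ with $0<x_i<h_i$. Their fractional parts are
distinct non-zero multiples of $1/h$. The involution $w\mapsto k-1-w$ changes the
parity of $\lfloor w\rfloor$, because $k$ is odd. Thus
$\sum_w(-1)^{\lfloor w\rfloor}=0$.

Exactly one of these numbers has fractional part $1/h$, namely $w_0=k-2+1/h$, which
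comes from $x_i=h_i-1$. For every other $w$ there is a unique $0<x_k<h$ with
$\{w+x_k/h\}=1/h$, and then $\lfloor w+x_k/h\rfloor=\lfloor w\rfloor+1$. For $w_0$ there
is no such $x_k$. Therefore
\[
\nu(1/h)=-\sum_{w\neq w_0}(-1)^{\lfloor w\rfloor}=(-1)^{\lfloor w_0\rfloor}=-1,
\]
and the vector is primitive.
\end{proof}

\end{document}
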